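# Three Guards Cost $n^{18}$: The Exponent of the Art Gallery Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

In the art gallery problem with $k$ guards, for a constant $k$, the input is a polygon with $n$ vertices, possibly with holes, and the question is whether some $k$ of its points together see all of it. Efrat and Har-Peled gave an $O(n^{6k+3})$ algorithm in 2006. To our knowledge, the correct exponent was not known for any $k\ge3$.

We determine it for three guards. The problem can be solved in time $O(n^{18}\log n)$, and an $O(n^{18-\varepsilon})$ algorithm would give an exponential speedup for CNF satisfiability with unbounded clause width. For every $k\geq 3$, we prove an upper bound of $O(n^{6k}\log n)$ and a conditional lower bound of $n^{2k+12-o(1)}$. We also show, unconditionally, that the space of solutions has $\Theta(n^{6k})$ connected components in the worst case.

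The lower bounds come from a single construction, in which three rows of $n$ tiny holes test a congruence on the coordinates of three guards over a range of $n^3$ values.

**2012 ACM Subject Classification** Theory of computation → Computational geometry; Theory of computation → Problems, reductions and completeness

# 1 Introduction

The *art gallery problem* asks for a small set of points from which a whole polygon is visible [15]. Throughout, a *polygon* $P$ is a closed, bounded, connected region whose boundary consists of pairwise disjoint simple polygonal cycles. In particular, holes are allowed. A point $g$ *sees* a point $x$ if the segment $gx$ is contained in $P$, and a set of points *guards* $P$ if every point of $P$ is seen by one of them. We study the case of a fixed number $k$ of guards. All implied constants may depend on $k$.

▶ **Problem 1** ($k$-GUARD). *Given a polygon $P$ with $n$ vertices, decide whether $P$ is guarded by some points $g_1,\dots,g_k\in P$.*

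Guards may stand anywhere, so even a polynomial bound is not obvious. It follows from real algebraic geometry. As the guards move, the answer changes only when the arrangement formed by $O(n)$ walls and sight lines changes, typically because three of these lines become concurrent. This defines $O(n^3)$ hypersurfaces in $\mathbb R^{2k}$, and it suffices to inspect each of the $O(n^{6k})$ cells that they determine.

This method uses almost nothing about visibility, and one might expect it to be very wasteful. We show that it is not: the solutions can occupy $\Omega(n^{6k})$ separate cells, and for three guards the cost of visiting all cells is conditionally optimal.

## 1.1 Previous related work

The algorithm just described is due to Efrat and Har-Peled [9], who credit the observation to Sharir. Its running time is $O((nk)^{3(2k+1)})$, which is $O(n^{21})$ for three guards, and the method applies with or without holes. For two guards in a simple polygon, Belleville [4] gave an $O(n^4)$ algorithm. When $k$ is part of the input, the problem is $\exists\mathbb R$-complete, as shown by Abrahamsen, Adamaszek, and Miltzow [1].

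The closest lower bounds are those of Bonnet and Miltzow [5], who point out that no better exact algorithm than that of [9] is known. They proved W[1]-hardness for simple polygons, and excluded time $f(k)n^{o(k/\log k)}$ under the Exponential Time Hypothesis (ETH). They also noted that, with holes, a reduction of Eidenbenz, Stamm, and Widmayer [10] excludes time $f(k)n^{o(k)}$ under the same assumption. These statements concern the growth of the exponent with $k$, and do not determine it for any particular $k$.

Some care is now needed in choosing a hardness assumption. ETH and the bounded-width form of the Strong ETH have recently been refuted (see the account in [14]), as has the Hyperclique Hypothesis [2, 7, 12]. We use satisfiability with clauses of *unbounded* width.

▶ **Hypothesis 2** (CNF-SAT). *There is no $\varepsilon>0$ such that satisfiability of CNF formulas with $N$ variables and at most $2^{\sqrt N}$ clauses, of arbitrary width, can be decided in time $O(2^{(1-\varepsilon)N})$.*

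To our knowledge, this hypothesis remains open. It follows from the familiar version for polynomially many clauses. It is formally stronger than the version that places no bound on the number $m$ of clauses and allows a factor $m^{O(1)}$ in the running time [8, 14].

Our construction draws on several known ideas. Gajentaan and Overmars [13] encoded additive relations by sight lines through rows of obstacles, and Fischer [11] recently extended their reductions to more rows. Confining guards by narrow spikes is standard [5, 6], and gadgets that perform arithmetic on guard positions appear in [1]. Encoding truth assignments by Chinese remaindering, with clauses as forbidden residue classes, goes back to Stockmeyer and Meyer [18].

## 1.2 Our results

We first remove nearly a cubic factor from the known running time.

▶ **Theorem 3.** *For every fixed $k$, the $k$-GUARD problem can be solved deterministically in time $O(n^{6k}\log n)$ on the real RAM. The same bound holds on the word RAM for rational coordinates of $O(\log n)$ bits.*

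Our main result is a lower bound that matches this for $k=3$.

▶ **Theorem 4.** *Under Hypothesis 2, for every $k\ge3$ and $\varepsilon>0$, the $k$-GUARD problem cannot be solved in time $O(n^{2k+12-\varepsilon})$ on the word RAM, even for rational coordinates of $O(\log n)$ bits. In particular, the exponent of 3-GUARD is exactly $18$.*

For $k\ge4$ our bounds do not meet; see Table 1.

| $k$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| Upper bound of [9] | 21 | 27 | 33 | 39 |
| Upper bound, Theorem 3 | **18** | 24 | 30 | 36 |
| Lower bound, Theorem 4 | **18** | 20 | 22 | 24 |

■ **Table 1** Bounds on the exponent of $k$-GUARD.

**The exponent $6k$ for more guards.**

Two further results show that the number $6k$ is meaningful for all $k\ge3$. Let $X_k(P)\subseteq\mathbb R^{2k}$ denote the set of $k$-tuples that guard $P$.

▶ **Theorem 5.** *For every $k\ge3$, the maximum number of connected components of $X_k(P)$, over polygons with at most $n$ vertices, is $\Theta(n^{6k})$.*

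▶ **Theorem 6.** *Let $k\ge3$ and $\alpha>1$, and suppose that $k$-GUARD can be solved in time $O(n^\alpha)$ on the word RAM. Then, for every fixed multiple $K$ of $2k$, a $K$-clique in a 3-uniform hypergraph with $\nu$ vertices can be detected in time $O\big(\nu^{\frac{\alpha}{6k}K+12\alpha}\big)$.*

Thus any relative saving in the exponent $6k$ carries over to large hypercliques. Some saving for hypercliques is now known [2, 7, 12], so Theorem 6 does not show that $6k$ is optimal. It shows that the relative saving for guarding cannot exceed the best one achievable for hypercliques.

**Organization of the paper.**

Section 2 shows how a polygon can enforce a system of incongruences. Theorems 4, 5, and 6 are derived from this in Section 3. Section 4, which is independent of the others, proves Theorem 3.

# 2 Incongruences in a gallery

Fix $k\ge3$. We will confine each guard to a tiny copy of an integer grid. Each constraint is checked near one point of the polygon, on which every guard casts a family of parallel shadows. Three families of $L$ shadows form $L^3$ triples, and we space them so that these triples test $L^3$ consecutive terms of an arithmetic progression.

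## 2.1 Statement

A *residue system* consists of the following data.

1. A set of *variables*. Each variable $v$ has a prime $p_v$, these primes are distinct, and $v$ is *stored* in one of the two coordinates of one of the guards $1,\dots,k$.
2. Positive integers $M_1,\dots,M_k$ such that, for each coordinate of guard $i$, the product of the primes stored there is at most $M_i$.
3. A list of *patterns*. A pattern prescribes a residue modulo $p_v$ for each variable $v$ in some subset. It *involves* the guards that store these variables.

An integer point $z=(z_1,\dots,z_k)\in(\mathbb Z^2)^k$ assigns to each variable $v$ the residue modulo $p_v$ of the coordinate that stores it. We call $z$ a *solution* if this assignment matches none of the patterns. By the Chinese remainder theorem, every assignment arises from an integer point with $z_i\in[0,M_i]^2$ for all $i$.

For positive integers $m,Q,W$, the system has *parameters* $(m,Q,W)$ if:

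- there are at most $m$ patterns, and the primes of each pattern have product at most $Q$;
- $M_i\le W^3$ for all $i$;
- each pattern involves at most three guards $i$ with $M_i>W$.

▶ **Theorem 7.** *Given a residue system with parameters $(m,Q,W)$, one can construct a polygon $P$ with $n=O(Wm^2Q^2)$ vertices, points $G_1,\dots,G_k$, and a number $\sigma>0$ with the following properties.*

1. *If $z$ is a solution with $z_i\in[0,M_i]^2$ for all $i$, then the points $G_i+\sigma z_i$ guard $P$.*
2. *Every set of at most $k$ points that guards $P$ has the form $\{G_i+\sigma z_i : 1\le i\le k\}$, where $z\in(\mathbb R^2)^k$ is within $\ell_\infty$-distance $1/4$ of a solution. The $i$th point lies in the $i$th of $k$ fixed, pairwise disjoint open vertical strips.*

*The coordinates of $P$ are rationals of $O(\log n)$ bits, and the construction takes time $(Wm^2Q^2)^{1+o(1)}$.*

## 2.2 Proof

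We first describe the gadgets in a linearized model, then realize this model by a polygon, and finally choose the gadgets.

**The layout.**

Put
$$M=\max_i M_i,\qquad \bar m=m+4k,\qquad H=30kQ,\qquad S=1000k\bar mH,\qquad \Gamma=100k^2,$$
and
$$G_i=S\cdot\big(i,(-1)^i\big),\qquad B=\prod_{i=1}^k[-120M_i,120M_i]^2 .$$
For $1\le s\le\bar m$, the $s$th *slot* is the square $(sH,0)+[0,Q]^2$.

For $i\ne j$, the determinant of $(i,(-1)^i)$ and $(j,(-1)^j)$ has absolute value between $1$ and $2k-1$. All slots are within distance $2\bar mH=S/(500k)$ of the origin. Hence, for any points $p,p'$ within distance $3$ of the slots and any $i\ne j$,
$$S^2/2\le|\det(G_i-p,\;G_j-p')|\le 2kS^2. \tag{1}$$
Moreover, each vector $G_i-p$ is *steep*, meaning that its components satisfy $|x|\le2k|y|$. Note that $G_1$ is below the slots and $G_2$ is above them.

**Stations.**

A *station* consists of:

- an integer point $w$ in a slot, called its *center*;
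- positive rationals $\rho_1,\dots,\rho_k$, any two of which differ by a factor of at least $\Gamma$;
- sets $J_1,\dots,J_k\subset\mathbb R$, each a finite union of disjoint closed intervals with rational endpoints.

For a given center, write $u_i=G_i-w$ and $\ell_i(y)=\det(u_i,y)$. For $z\in B$ and $\xi\in\mathbb R^2$, define the *readings*
$$R_i=\ell_i(z_i)+\ell_i(\xi)/\rho_i,\qquad i=1,\dots,k .$$
The station *fires* at $z$ if some $\xi$ satisfies $R_i\in J_i$ for all $i$. It *$\delta$-fires* at $z$ if some $\xi$ satisfies $\operatorname{dist}(R_i,J_i)\le\delta$ for all $i$. Multiplying all $\rho_i$ by a common positive factor changes neither notion. In the polygon, $R_i\in J_i$ will imply that $w+\sigma\xi$ is hidden from $G_i+\sigma z_i$.

For a triple $I=\{i_0,i_1,i_2\}$ of guards, set $\kappa_{i_t}=\det(u_{i_{t+1}},u_{i_{t+2}})$, with $t$ taken modulo $3$. Then $\sum_{i\in I}\kappa_iu_i=0$.

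▶ **Lemma 8.** *Fix a center $w$ and a triple $I$. For $i\in I$, let $\lambda_i$ be a rational with the sign of $\kappa_i$, such that any two of the $|\lambda_i|$ differ by a factor of at least $4k\Gamma$. Let*
$$F(z)=\sum_{i\in I}\lambda_i\ell_i(z_i),\qquad T=r+q\mathbb Z+[-h,h],$$
*where $q$ is a positive integer and $r\in[0,q)$, $h\in(0,1/2)$ are rational. For each $j$ in a set $I'$ of guards disjoint from $I$, let $A_j\subseteq\mathbb Z$ be a residue class. There is a station with center $w$ such that, for all $z\in B$ and $0<\delta\le1/8$:*

1. *if $F(z)\in T$ and $\operatorname{dist}(\ell_j(z_j),A_j)\le1/8$ for all $j\in I'$, then the station fires at $z$;*
2. *if the station $\delta$-fires at $z$, then $\operatorname{dist}(F(z),T)\le\delta\sum_{i\in I}|\lambda_i|$, and $\operatorname{dist}(\ell_j(z_j),A_j)\le1/2$ for all $j\in I'$.*

*With $\lambda=\max(1,\max_i|\lambda_i|)$, the station has $O\big((\lambda SM+q)^{1/3}+\sum_{j\in I'}SM_j\big)$ intervals.*

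**Proof.** For $i\in I$, set $\rho_i=\lambda_i/\kappa_i$. These numbers are positive, and by (1) they differ pairwise by factors of at least $\Gamma$. Since $\sum_{i\in I}\kappa_iu_i=0$, we have
$$\sum_{i\in I}\lambda_iR_i=F(z)\qquad\text{for every }\xi. \tag{2}$$

Choose an integer $\Phi=O(\lambda SM+q)$ that is at least $SM$ and at least $\max_B|F|+q+1$. Let $L=\lceil(2\Phi+1)^{1/3}\rceil$. For $t=0,1,2$, define $J_{i_t}$ by
$$\lambda_{i_t}J_{i_t}=\bigcup_{a=0}^{L-1}\Big(\frac{r-\Phi q}{3}+aL^tq+\Big[-\frac h3,\frac h3\Big]\Big).$$
Writing integers in base $L$ shows that the Minkowski sum of these three sets is
$$\bigcup_{a=0}^{L^3-1}\big(r+(a-\Phi)q+[-h,h]\big).$$
This set is contained in $T$ and contains $T\cap F(B)$.

The forms $\ell_{i_0},\ell_{i_1}$ are linearly independent. By Cramer's rule, we can therefore compute a number $\Xi$ such that $|\ell_j(\xi)|\le\Xi$ for all $j$, whenever $z\in B$ and $R_{i_0},R_{i_1}$ are within distance $1$ of $J_{i_0},J_{i_1}$, respectively. Choose the numbers $\rho_j$ for $j\notin I$ one at a time, each at least $8\Xi$ and at least $\Gamma$ times all earlier ones. For the pairs $z,\xi$ just described, we get
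$$|R_j-\ell_j(z_j)|\le1/8\qquad(j\notin I). \tag{3}$$

Let $Y_j=O(SM_j)$ be an integer that exceeds $\max_B|\ell_j(z_j)|$ by at least $1$. For $j\in I'$, let $J_j$ be the union of the intervals $[a-\frac14,a+\frac14]$ over all $a\in A_j\cap[-Y_j,Y_j]$. For $j\notin I\cup I'$, let $J_j=[-Y_j,Y_j]$.

For the first statement, write $F(z)=\sum_{i\in I}\lambda_iy_i$ with $y_i\in J_i$. Choose $\xi$ so that $R_{i_0}=y_{i_0}$ and $R_{i_1}=y_{i_1}$. Then $R_{i_2}=y_{i_2}$ by (2), and $R_j\in J_j$ for all other $j$ by (3). The second statement follows from (2) and (3), as $\frac14+\delta+\frac18\le\frac12$. ◀

**From stations to a polygon.**

▶ **Lemma 9.** *Consider stations in distinct slots, and a rational $\delta>0$ such that the intervals of each set $J_i$ are more than $2\delta$ apart. Let the integer $\Lambda$ bound $S$, $M$, and all numerators and denominators in these data. There are a number $\sigma>0$ and a polygon $P$ such that:*

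1. *if $z_i\in[0,M_i]^2$ for all $i$ and no station $\delta$-fires at $z$, then the points $G_i+\sigma z_i$ guard $P$;*
2. *every set of at most $k$ points that guards $P$ has exactly one point $G_i+\sigma z_i$ in each strip $|x-iS|<S/2$, where $z\in B$ and no station fires at $z$.*

*The polygon has $O(k)$ outer vertices, one triangular hole per interval, and rational coordinates of $O(\log\Lambda)$ bits.*

**Proof.** We take $\sigma=\Lambda^{-C}$ for a sufficiently large integer constant $C$. We write $O^*(\sigma)$ for a quantity bounded in absolute value by $\sigma\Lambda^{O(1)}$, where the exponent does not depend on $C$. A rational expression of constant size in the data is either zero or at least $\Lambda^{-O(1)}$ in absolute value. So if it is $O^*(\sigma)$, it is zero.

*The room.* Start with the rectangle
$$\mathcal R=[-(k+1)S,(k+1)S]\times[-2S,2S].$$
For each $i$ and each sign, let $C_i^\pm$ be the cone with apex $G_i+(\pm S/10,\;2(-1)^iS)$ spanned by the horizontal segment $G_i+[-2\sigma M_i,2\sigma M_i]\times\{0\}$. Attach to $\mathcal R$ the *spike* formed by the part of this cone between its apex and the nearer horizontal wall. The $2k$ spikes are pairwise disjoint.

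*The holes.* In each station, rescale the $\rho_i$ by a common factor so that all are at most $1/(3kS)$. Define
$$d_i=\frac{\rho_i}{1+\rho_i},\qquad c_i=w+d_iu_i .$$
The *anchors* $c_1,\dots,c_k$ are distinct, different from $w$, and within distance $1$ of $w$. Any two of the $d_i$ differ by a factor of at least $\Gamma/2=50k^2$.

For each interval $[\alpha,\beta]$ of $J_i$, consider the horizontal segment
$$\big\{c_i+\sigma d_i(\tau,0)\;:\;\alpha-\delta/2\le\ell_i((\tau,0))\le\beta+\delta/2\big\}.$$
Remove from the room the open isosceles triangle that has this base and has its apex at height $\sigma^2$ above the base. The triangles for $J_i$ form the $i$th *screen* of the station. They lie within distance $O^*(\sigma)$ of $c_i$. All triangles have pairwise disjoint closures in the interior of $\mathcal R$, so the result is a polygon $P$.

The slanted sides of the triangles have slope $O^*(\sigma)$. Consequently:

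(⋆) *A steep line, followed downward from a point of a hole, stays in the hole until it crosses the interior of its base.*

*The positions of the guards.* A point that sees the apex of $C_i^\pm$ lies in that cone. Both sets $C_i^\pm\cap P$ lie in the strip $|x-iS|<S/2$. These $k$ strips are disjoint. A guarding set of at most $k$ points therefore has exactly one point $g_i$ in each strip, and $g_i\in C_i^+\cap C_i^-$.

Write $g_i=G_i+\sigma z_i$ with $z_i=(x,y)$. Membership in both cones is equivalent to
$$|x|+\frac{|y|}{20}\le2M_i\Big(1-\frac{(-1)^i\sigma y}{2S}\Big). \tag{4}$$
For $g_i\in P$, the factor in parentheses is at most $3$, so (4) gives $z\in B$.

Conversely, (4) holds when $z_i\in[0,M_i]^2$. In that case $g_i$ sees both of its spikes entirely, because each cone, cut off at the horizontal line through $g_i$, is a convex subset of $P$.

*The shadows near a center.* Let $z\in B$ and $x=w+\sigma\xi$, where $|\xi|\le\Lambda^{O(1)}$. The segment $xg_i$ has direction $u_i+O^*(\sigma)$ and passes through
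$$(1-d_i)x+d_ig_i=c_i+\sigma d_i(z_i+\xi/\rho_i).$$
It therefore crosses the horizontal line through $c_i$ at a point $c_i+\sigma d_i(\tau,0)$, interior to the segment, with
$$\ell_i((\tau,0))=R_i+O^*(\sigma). \tag{5}$$

Suppose that the station fires at $z$, with witness $\xi$. The bounds on $R_1$ and $R_2$ give $|\xi|\le\Lambda^{O(1)}$, so $x=w+\sigma\xi$ lies in $P$. By (5), every segment $xg_i$ crosses the interior of the base of a hole. Thus $x$ is unseen, which completes the proof of the second statement.

It remains to show that unseen points arise in no other way. We need the following exact property of the anchors.

▷ **Claim 10.** *Fix a station and a map $a:\{1,\dots,k\}\to\{1,\dots,k\}$. If the $k$ lines $G_jc_{a(j)}$ have a common point, then $a$ is constant or the identity.*

**Proof.** Put the origin at $w$, so that $G_j=u_j$ and $c_j=d_ju_j$. By (1), the $k$ lines are pairwise nonparallel.

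First we show that no point $G_j$ is collinear with two distinct anchors $c_b,c_e$. We have
$$\det(c_b-u_j,\,c_e-u_j)=d_bd_e\det(u_b,u_e)-d_b\det(u_b,u_j)-d_e\det(u_j,u_e).$$
For $j=b$, this equals $-(1-d_b)d_e\det(u_b,u_e)\ne0$, and the case $j=e$ is symmetric. Otherwise, assume that $d_e>d_b$. By (1), the last term has absolute value at least $d_eS^2/2$, while the other two total at most $4kd_bS^2$. Since $d_e\ge50k^2d_b$, the determinant is nonzero.

If $a$ takes some value $b$ twice, then the common point is $c_b$, and the previous paragraph shows that $a$ is constant.

Now suppose that $a$ is injective and is not the identity. With $v_j=u_j-c_{a(j)}$, the $j$th line has the equation
$$\det(v_j,x)=d_{a(j)}\det(u_j,u_{a(j)}).$$
Take three indices, at least one of which has $a(j)\ne j$. By (1), their vectors satisfy a relation $\sum_j\mu_jv_j=0$ with $S^2/2\le|\mu_j|\le2kS^2$. Concurrency then gives
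$$\sum_j\mu_j\,d_{a(j)}\det(u_j,u_{a(j)})=0.$$
The terms with $a(j)=j$ vanish. Every other term has absolute value between $S^4d_{a(j)}/4$ and $4k^2S^4d_{a(j)}$. The numbers $d_{a(j)}$ differ pairwise by factors of at least $50k^2>32k^2$, so one term exceeds the others combined. This is a contradiction. ◁

*There are no other unseen points.* Let $z_i\in[0,M_i]^2$ for all $i$, and suppose that $x\in P$ is seen by no guard. The spikes are seen, so $x\in\mathcal R$. Since $\mathcal R$ is convex, each segment $g_jx$ meets a hole, at a point $p_j$. These segments are steep.

Every hole is within distance $2$ of the center of its station. As $g_1$ is below all holes and $g_2$ is above them, the height of $x$ lies in $[-2,Q+2]$. By steepness, $x$ is within horizontal distance $2k(Q+4)+2$ of the center of the station containing $p_j$. Different centers are at horizontal distance at least $H-Q>2\big(2k(Q+4)+2\big)$. Hence all the points $p_j$ belong to the same station.

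Let $a(j)$ be the index of the screen containing $p_j$. The point $x$ is within distance $O^*(\sigma)$ of each of the pairwise nonparallel lines $G_jc_{a(j)}$. The determinant that tests the concurrency of any three of these lines is thus $O^*(\sigma)$, and so it is zero. All $k$ lines are therefore concurrent, and Claim 10 applies.

Suppose that $a$ is constant, so that a single screen hides $x$ from every guard. If $x$ is on or below the base line of this screen, then $xg_1$ misses the screen, which is a contradiction. If $x$ is above the base line, then (⋆), applied from $p_2$ downward to $x$, puts $x$ inside a hole. This is also a contradiction.

So $a$ is the identity, and the lines meet at $w$. Hence $x=w+\sigma\xi$ with $|\xi|\le\Lambda^{O(1)}$. By (⋆), each line $xg_i$ crosses a base of the $i$th screen. By (5),
$$\operatorname{dist}(R_i,J_i)\le\delta/2+O^*(\sigma)\le\delta\qquad\text{for all } i.$$
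The station thus $\delta$-fires at $z$, which proves the first statement. ◀

**Proof of Theorem 7.** We use one station for each pattern, and four more for each guard to keep it close to the integer grid.

*Pattern stations.* Give each pattern one of the first $m$ slots. Choose the center $w$ so that, for each variable $v$ of the pattern, stored in guard $i$,
$$u_i\equiv\begin{cases}(0,-1)\pmod{p_v}&\text{if $v$ is stored in the first coordinate,}\\ (1,0)\pmod{p_v}&\text{if $v$ is stored in the second coordinate.}\end{cases}$$
Each prime prescribes one residue for each coordinate of $w$. The primes are distinct and their product is at most $Q$, so the slot contains such a point.

For integer $z$, the value of $v$ is now $\ell_i(z_i)\bmod p_v$. Let $q_i$ be the product of the primes of the pattern that are stored in guard $i$, with $q_i=1$ if there are none. There are then integers $r_i$ such that $z$ matches the pattern if and only if
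$$\ell_i(z_i)\equiv r_i\pmod{q_i}\qquad\text{for all }i. \tag{6}$$

Choose a triple $I=\{i_0,i_1,i_2\}$ containing all involved guards with $M_i>W$, and let $I'$ consist of the involved guards outside $I$. Put $q=q_{i_0}q_{i_1}q_{i_2}$ and
$$\lambda_{i_t}=\operatorname{sign}(\kappa_{i_t})\,\frac{q}{q_{i_t}}\,(1+4k\Gamma q)^t,\qquad t=0,1,2.$$
These integers are $O(Q^3)$ and are separated as Lemma 8 requires. Each $\lambda_i$ is invertible modulo $q_i$ and divisible by the other two moduli. The three conditions (6) with $i\in I$ are therefore equivalent to the single congruence
$$F(z)\equiv r\pmod q,\qquad\text{where } r=\sum_{i\in I}\lambda_ir_i\bmod q .$$
Apply Lemma 8 with $h=1/4$ and $A_j=r_j+q_j\mathbb Z$.

Next, fix a rational $\eta\in(0,1/24]$, with $1/\eta=(mQ)^{O(1)}\cdot O(1)$, that is small enough for the following. Changing each coordinate of $z$ by at most $6\eta$ changes $F(z)$ and every $\ell_j(z_j)$, in every pattern station, by at most $1/8$.

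*Grid stations.* For guard $i$, take four unused consecutive slots $s,\dots,s+3$, and the centers
$$w_0=(sH,0),\quad w_1=((s+1)H,0),\quad w_2=((s+2)H+1,0),\quad w_3=((s+3)H,1).$$
At each of them, apply Lemma 8 with a triple $I\ni i$, with $I'=\emptyset$, and with $\lambda_i=\operatorname{sign}(\kappa_i)$. Choose the other two coefficients with the required signs and separation, and so small that their terms contribute at most $\eta/4$ in total to $F$ on $B$. Take $q=1$, $r=1/2$, and $h=(1-\eta)/2$, so that
$$T=\{y:\operatorname{dist}(y,\mathbb Z)\ge\eta/2\}.$$

Finally, choose $\delta\le1/8$ small enough for Lemma 9, and such that $\delta\sum_{i\in I}|\lambda_i|<\eta/4$ in every station. Let $P$ be the polygon given by Lemma 9.

*A solution gives a guarding set.* Let $z$ be a solution with $z_i\in[0,M_i]^2$ for all $i$. In a grid station, $F(z)$ is within $\eta/4$ of an integer, and hence at distance at least $\eta/4$ from $T$. So this station does not $\delta$-fire. In a pattern station, $F(z)$ and all $\ell_j(z_j)$ are integers. If this station $\delta$-fired, Lemma 8 would give $F(z)\equiv r\pmod q$ and $\ell_j(z_j)\in A_j$ for $j\in I'$, so $z$ would match the pattern. Thus no station $\delta$-fires, and the points $G_i+\sigma z_i$ guard $P$.

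*A guarding set gives a solution.* By Lemma 9, a guarding set corresponds to a point $z\in B$ at which no station fires. The grid stations of guard $i$ then force each of the four numbers $\det(G_i-w_t,z_i)$ to be within $\eta$ of an integer. We have
$$w_2-2w_1+w_0=(1,0),\qquad w_3-3w_1+2w_0=(0,1),$$
and in both combinations the coefficients sum to zero. Taking the same combinations of the four determinants shows that both coordinates of $z_i$ are within $6\eta\le1/4$ of integers.

Let $z'$ be the integer point nearest to $z$. If $z'$ matched a pattern, then the station of that pattern would fire at $z$, by Lemma 8 and the choice of $\eta$. Hence $z'$ is a solution.

*Size.* We have $S=O(mQ)$. Each of the $O(m)$ stations therefore has
$$O\big((mQ^4W^3)^{1/3}+mQW\big)=O(WmQ^2)$$
intervals, which gives $n=O(Wm^2Q^2)$. All parameters can be chosen with $O(\log(SM))$ bits. This is $O(\log n)$, because $n\ge L\ge(SM)^{1/3}$. Once the parameters of a station are known, each of its vertices is computed with $O(1)$ arithmetic operations. ◀

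# 3 Lower bounds for the art gallery problem

## 3.1 Satisfiability

We first shorten the clauses, using the branching rule of Schuler [17].

▶ **Lemma 11.** *A CNF formula with $N$ variables and at most $2^{\sqrt N}$ clauses can be transformed, in time $2^{o(N)}$, into $2^{o(N)}$ formulas on the same variables, each with at most $2^{\sqrt N}$ clauses of width at most $s=\lceil N^{2/3}\rceil$. The input is satisfiable if and only if one of these formulas is.*

**Proof.** Delete repeated literals and tautological clauses. While some clause has more than $s$ literals, pick $s$ of them and branch. In the first branch, replace the clause by the disjunction of these literals. In the second branch, set them all to false and simplify. The formula is satisfiable if and only if one of the two results is.

A path of the recursion takes the first branch at most $2^{\sqrt N}$ times and the second at most $N/s$ times. So there are at most $(2^{\sqrt N}+N+1)^{N/s+1}=2^{O(N^{5/6})}$ leaves. Eliminated variables are kept as dummy variables. ◀

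**Proof of Theorem 4.** Put $D=2k+12$, and consider one of the formulas from Lemma 11. Let
$$b=\lceil2\log_2N\rceil,\qquad t=\lceil N/(bD)\rceil .$$
Split the Boolean variables into $Dt$ blocks of at most $b$ variables each. For large $N$, we can give each block its own prime between $2^b$ and $2^{b+1}$. Fix a surjection from the residues modulo this prime onto the assignments of the block.

The blocks are the variables of a residue system. Each coordinate of guards $1,2,3$ stores $3t$ blocks, and each coordinate of the other guards stores $t$ blocks. This accounts for all $18t+2(k-3)t=Dt$ blocks. Let
$$W=2^{(b+1)t}=2^{N/D+o(N)},$$
and set $M_1=M_2=M_3=W^3$ and $M_j=W$ for $j>3$.

A clause meets at most $s$ blocks. We list as patterns all choices of residues for these blocks that falsify the clause. The system has a solution if and only if the formula is satisfiable. It has parameters $(m,Q,W)$ with
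$$Q=2^{(b+1)s}=2^{o(N)},\qquad m=\lceil 2^{\sqrt N}\rceil Q=2^{o(N)} .$$

Theorem 7 produces an equivalent instance of $k$-GUARD with $2^{N/D+o(N)}$ vertices. Suppose that $k$-GUARD can be solved in time $O(n^{D-\varepsilon})$, where we may assume that $\varepsilon<1$. Applying this algorithm to all the formulas from Lemma 11 decides the original formula in time $2^{(1-\varepsilon/D)N+o(N)}$. This contradicts Hypothesis 2. ◀

## 3.2 Components and hypercliques

**Proof of Theorem 5.** Apply Theorem 7 to the system with no variables and no patterns, with $m=Q=1$ and all $M_i=W^3$. The polygon has $O(W)$ vertices. Consider the guarding tuples in which $g_i$ lies in the $i$th strip for every $i$. They form an open and closed subset of $X_k(P)$. On this subset, the integer point nearest to $z$ is a locally constant function, and it takes every value in $\{0,\dots,W^3\}^{2k}$. Hence there are at least $W^{6k}$ components.

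For the upper bound, Lemma 12 below expresses $X_k(P)$ as a union of realizations of sign conditions on $O(n^3)$ polynomials of bounded degree in $2k$ variables. For $N$ polynomials of bounded degree in a fixed number $D$ of variables, all such realizations together have $O(N^D)$ connected components [16]. This gives $O(n^{6k})$. ◀

**Proof of Theorem 6.** Write $K=2kt$, and assume that $\nu$ is large. Create $K$ variables with distinct primes in $[\nu,2\nu]$, and store $t$ of them in each coordinate. For each variable, fix a surjection from its residues onto the vertices of the hypergraph. For every three variables, list as patterns all triples of residues whose images do not form an edge. This includes the triples with a repeated vertex. The system has a solution if and only if the hypergraph has a $K$-clique.

Set $M_i=(2\nu)^t$ and $W=\lceil(2\nu)^{t/3}\rceil$. Every pattern involves at most three guards, and we can take $m,Q=O(\nu^3)$. Theorem 7 gives an equivalent polygon with $O(\nu^{K/(6k)+12})$ vertices, and the claimed running time follows. ◀

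# 4 An improved algorithm

We describe the guarding tuples by a formula of cubic size, and then update the value of this formula in constant time per sign change.

We use the following standard facts [3]. For a semi-algebraic set of constant complexity, quantifier elimination, the computation of a sample point, and cylindrical decomposition all take $O(1)$ arithmetic operations and sign tests on the coefficients. The decomposition consists of $O(1)$ connected *cells* of constant complexity. A one-dimensional cell is the graph of a continuous function over an open interval of one coordinate. Finally, every nonempty semi-algebraic set $A$ satisfies $\dim(\overline A\setminus A)<\dim A$.

## 4.1 A formula of cubic size

▶ **Lemma 12.** *The set $X_k(P)$ is closed. It is defined by a Boolean formula of constant depth and unbounded fan-in with $O(n^3)$ leaves, each a sign condition on a polynomial of bounded degree. The formula can be built in time $O(n^3)$.*

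**Proof.** Let a sequence of guarding tuples converge to $g$, and let $x\in P$. For some $i$, the $i$th guard sees $x$ in infinitely many of the tuples. Since $P$ is closed, $g_i$ sees $x$. So $X_k(P)$ is closed.

Triangulate the convex hull of $P$, using the vertices of $P$ and including all its edges. Let $\mathcal T$ be the set of closed triangles that make up $P$. Let $\mathcal O$ be the set of open triangles and relatively open edges that lie outside $P$. Both sets have size $O(n)$. Two points of $P$ see each other if and only if the segment between them misses all members of $\mathcal O$.

Consider the $O(n)$ ordered pairs that consist either of the two endpoints of an edge of $P$, or of a guard and a vertex, in either order. Each pair has a difference vector, and it spans a line if this vector is nonzero. A *probe* is a choice of two such pairs. It is *valid* if their difference vectors $d,d'$ are linearly independent. In that case we set
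$$x(\tau)=v+\tau(d+d'),$$
where $v$ is the intersection of the two lines.

We claim that points $g_1,\dots,g_k\in P$ fail to guard $P$ if and only if, for some valid probe, $x(\tau)$ is an unseen point of $P$ for all sufficiently small $\tau>0$. One direction is immediate. For the other, the set of unseen points is relatively open in $P$. If it is nonempty, it therefore meets an open face $f$ of the arrangement of all the lines above. The boundary of $P$, and the boundary of the region seen by each guard, lie on these lines. Hence all of $f$ is in $P$ and unseen. In particular, $f$ is bounded. Take a vertex $v$ of $f$, and let $d,d'$ point along the two edges of $f$ that leave $v$. This gives the required probe.

For a condition $E(\tau)$, write $[E]$ for the statement that the probe is valid and $E(\tau)$ holds for all sufficiently small $\tau>0$. A semi-algebraic condition on $\tau$ has a constant truth value for all sufficiently small $\tau>0$. Thus $X_k(P)$ is defined by
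$$\bigwedge_{i=1}^k\bigvee_{\Delta\in\mathcal T}(g_i\in\Delta)\ \ \wedge\ \ \neg\bigvee_{\text{probes}}\Big(\bigvee_{\Delta\in\mathcal T}[x(\tau)\in\Delta]\ \wedge\ \bigwedge_{i=1}^k\bigvee_{O\in\mathcal O}[\,g_ix(\tau)\text{ meets }O\,]\Big).$$
There are $O(n^2)$ probes, and hence $O(n^3)$ atoms. Each atom is a first-order condition of constant size on the guards and on $O(1)$ vertices of $P$. Eliminating its quantifiers completes the construction. ◀

## 4.2 Searching the formula

▶ **Lemma 13.** *Fix $D\geq 1$. Suppose that a closed set $X\subseteq\mathbb R^D$ is defined by a constant-depth formula with $N$ leaves, each a sign condition on a polynomial of bounded degree. One can decide whether $X$ is empty in time $O(N^D\log N)$.*

**Proof.** We describe a recursive procedure that decides whether $X$ meets a given cell $C$ of constant complexity, and we call it with $C=\mathbb R^D$. For the polynomial $f$ of a leaf, define
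$$C_f=\{x\in C:f(x)=0\}\cap\overline{\{x\in C:f(x)\ne0\}} .$$
This set has constant complexity and smaller dimension than $C$. Outside $C_f$, the sign of $f$ is locally constant on $C$.

First evaluate the formula at a sample point of $C$, in time $O(N)$. We are done if this point belongs to $X$ or if $\dim C=0$. Otherwise, suppose that $X$ meets $C$. Since $C$ is connected, $X\cap C$ has a boundary point relative to $C$. This point belongs to $X$, because $X$ is closed. It also belongs to some $C_f$, because the value of the formula is not locally constant there. It therefore suffices to search the sets $C_f$.

If $\dim C\ge2$, decompose each $C_f$ into $O(1)$ cells and recurse on them.

If $\dim C=1$, each $C_f$ consists of $O(1)$ points. Sort all these points along $C$, and sweep $C$ from one end to the other, stopping at each point and in each gap. Every leaf changes its value $O(1)$ times, and only when the sweep reaches or leaves a point of its own set $C_f$. Store at each gate the number of its true inputs. As the depth is constant, a change at a leaf is then processed in constant time. This case takes time $O(N\log N)$.

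The running time $T_j$ for cells of dimension at most $j$ satisfies $T_1=O(N\log N)$ and $T_j=O(N)\cdot T_{j-1}$. The recursion has constant depth, so all cells have constant complexity. ◀

**Proof of Theorem 3.** Apply Lemma 13 to the formula of Lemma 12, with $N=O(n^3)$ and $D=2k$. Each algebraic step performs $O(1)$ operations starting from $O(1)$ input coordinates. For rational coordinates of $O(\log n)$ bits, such a step also takes constant time on the word RAM. ◀

# Conclusion

Under Hypothesis 2, the exponent of the art gallery problem with three guards is $18$. For $k\ge4$, we have only placed it between $2k+12$ and $6k$. It is natural to ask whether the new hyperclique algorithms can be adapted to beat $n^{6k}$ in this range. By Theorem 5, such an algorithm would have to run in less time than it takes to list the components of the solution space. Our construction also depends on holes in an essential way, and it leaves the exponent for three guards in a simple polygon undetermined.

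# References

1. M. Abrahamsen, A. Adamaszek, and T. Miltzow. The art gallery problem is $\exists\mathbb R$-complete. *J. ACM*, 69(1), 2022.
2. J. Alman, B. Li, N. Pant, K. Pratt, and R. Williams. Finding hypercliques faster than brute force. arXiv:2611.05082, 2026.
3. S. Basu, R. Pollack, and M.-F. Roy. *Algorithms in Real Algebraic Geometry*. Springer, 2nd edition, 2006.
4. P. Belleville. *Computing two-covers of simple polygons*. Master's thesis, McGill University, 1991.
5. É. Bonnet and T. Miltzow. Parameterized hardness of art gallery problems. *ACM Trans. Algorithms*, 16(4), 2020.
6. B. Brodén, M. Hammar, and B. J. Nilsson. Guarding lines and 2-link polygons is APX-hard. In *Proc. CCCG*, 2001.
7. T. M. Chan, R. Itakura, Z. Ma, and Y. Yu. The 3-uniform hyperclique hypothesis is false. arXiv:2611.06813, 2026.
8. M. Cygan, H. Dell, D. Lokshtanov, D. Marx, J. Nederlof, Y. Okamoto, R. Paturi, S. Saurabh, and M. Wahlström. On problems as hard as CNF-SAT. *ACM Trans. Algorithms*, 12(3), 2016.
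9. A. Efrat and S. Har-Peled. Guarding galleries and terrains. *Inf. Process. Lett.*, 100(6), 2006.
10. S. Eidenbenz, C. Stamm, and P. Widmayer. Inapproximability results for guarding polygons and terrains. *Algorithmica*, 31(1), 2001.
11. N. Fischer. Beyond 3SUM-hardness for geometric problems. arXiv:2610.32162, 2026.
12. N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.
13. A. Gajentaan and M. H. Overmars. On a class of $O(n^2)$ problems in computational geometry. *Comput. Geom.*, 5, 1995.
14. MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
15. J. O'Rourke. *Art Gallery Theorems and Algorithms*. Oxford University Press, 1987.
16. R. Pollack and M.-F. Roy. On the number of cells defined by a set of polynomials. *C. R. Acad. Sci. Paris*, 316, 1993.
17. R. Schuler. An algorithm for the satisfiability problem of formulas in conjunctive normal form. *J. Algorithms*, 54(1), 2005.
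18. L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. In *Proc. STOC*, 1973.
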